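\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ph}{\varphi}
\newcommand{\lm}{\lambda}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\capa}{\mathrm{cap}_h}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A short proof of the criticality characterization\\ for Schr\"odinger operators on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Keller, Pinchover and Pogorzelski which characterizes critical Schr\"odinger operators on weighted graphs. All of its assertions are read off from the minimizing sequences for the capacity of a single vertex.
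\end{abstract}

\section{Introduction}

A nonnegative Schr\"odinger operator is critical if its potential cannot be lowered anywhere without destroying nonnegativity. The notion is useful because it can be recognized in several ways: by the blow-up of the resolvent, by the uniqueness of positive supersolutions, and by test functions of small energy.

For elliptic operators these equivalences go back to \cite{M86,P88,PT06}. For random walks, positive matrices and Dirichlet forms they belong to the theory of recurrence, see \cite{Woe,VJ,FOT} and \cite[Chapter~6]{KLW}. For locally summable graphs and potentials of arbitrary sign they were established by Keller, Pinchover and Pogorzelski \cite[Theorem~5.3]{KPP}. Later, Schmidt \cite{Sch} treated general forms with the first Beurling--Deny criterion, and Fischer \cite{Fi1,Fi2} treated quasilinear operators on graphs.

In these three treatments the positive supersolutions come from a theory which has to be developed first. In \cite{KPP} one shows that the resolvent of a self-adjoint realization preserves positivity and solves the pointwise equation. A Harnack inequality and a compactness argument then lead to an Allegretto--Piepenbrink theorem. In \cite{Sch} one works with positivity preserving resolvents, excessive functions and extended forms. In \cite{Fi2} one solves Dirichlet problems on finite sets and passes to the limit by Harnack and comparison principles.

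Here we prove \cite[Theorem~5.3]{KPP} in full without such a theory. The proof consists of three observations.
\begin{itemize}
\item[(1)] A null-sequence is asymptotically harmonic by the Cauchy--Schwarz inequality. Hence its pointwise limit inferior is already a positive supersolution.
\item[(2)] Lowering the potential at a vertex by the capacity of that vertex makes the capacity zero. Hence (1) also produces the Green function in the subcritical case.
\item[(3)] The resolvent and the integrated heat kernel, once normalized, are themselves minimizing sequences for the capacity. Hence their limits are known without any information about their sign.
\end{itemize}
Besides these we use only the ground state transform, which is verified by expanding a square. The spectral theorem enters only for the two assertions which refer to a self-adjoint operator. Remark~\ref{r:compare} explains which steps are taken from earlier work.

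Section~\ref{s:setup} fixes the notation and records the elementary formulas. Section~\ref{s:crit} contains the theorem, one lemma for each observation, and the proof.

\section{Set up}\label{s:setup}

\subsection{Graphs}
Throughout, $X$ is an infinite set and $b$ is a \emph{graph} over $X$. This means that $b:X\times X\to[0,\infty)$ is symmetric, vanishes on the diagonal, and satisfies $\sum_y b(x,y)<\infty$ for every $x$. We write $x\sim y$ if $b(x,y)>0$. The graph is assumed to be \emph{connected}, so any two vertices are joined by a finite path. It need not be locally finite.

Functions are real valued, $C_c(X)$ is the space of those with finite support, and $1_x$ is the indicator function of $\{x\}$. A function is \emph{positive} if it is nonnegative and not identically zero.

\subsection{Formal Schr\"odinger operators and forms}
Given a potential $q:X\to\R$, put $d(x):=q(x)+\sum_y b(x,y)$. Let $F(X)$ consist of all $f$ with $\sum_y b(x,y)|f(y)|<\infty$ for every $x$. The \emph{formal Schr\"odinger operator} acts on $F(X)$ by
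\[
Hf(x):=d(x)f(x)-\sum_{y}b(x,y)f(y).
\]
A function $u\in F(X)$ is \emph{harmonic} if $Hu=0$ and \emph{superharmonic} if $Hu\ge0$. The symmetric bilinear form $h(\ph,\psi):=\sum_x H\ph(x)\psi(x)$ on $C_c(X)$ has the quadratic form
\begin{equation}\label{e:h}
h(\ph)=\sum_x d(x)\ph(x)^2-\sum_{x,y}b(x,y)\ph(x)\ph(y).
\end{equation}
The following identity is well known, see e.g.\ \cite{FSW,HK,KPP}. For $u=1$ it is the usual expression for $h$.

\begin{lem}[Ground state transform]
For $u\in F(X)$ and $f\in C_c(X)$,
\begin{equation}\label{e:GST}
h(uf)=\frac12\sum_{x,y}b(x,y)u(x)u(y)\big(f(x)-f(y)\big)^2+\sum_x u(x)Hu(x)f(x)^2 .
\end{equation}
\end{lem}
\begin{proof}
All sums converge absolutely, since $u\in F(X)$ and $f\in C_c(X)$. By the symmetry of $b$, the first term on the right equals
\[
\sum_x u(x)f(x)^2\sum_y b(x,y)u(y)-\sum_{x,y}b(x,y)(uf)(x)(uf)(y).
\]
Insert $\sum_y b(x,y)u(y)=d(x)u(x)-Hu(x)$ and compare with \eqref{e:h}.
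\end{proof}

From now on we assume $h\ge0$ on $C_c(X)$. In particular, $d(x)=h(1_x)\ge0$. Formula \eqref{e:h} and the Cauchy--Schwarz inequality for $h$ give
\begin{equation}\label{e:CS}
h(|\ph|)\le h(\ph)\qquad\mbox{and}\qquad |H\ph(x)|^2=h(\ph,1_x)^2\le d(x)h(\ph).
\end{equation}

\subsection{Self-adjoint realization}
Since $H1_x\in\ell^1(X)\subseteq\ell^2(X)$, the restriction of $H$ to $C_c(X)$ is a densely defined, symmetric and nonnegative operator in $\ell^2(X)$. By Friedrichs' theorem \cite[Theorem~X.23]{RS}, the form of such an operator is closable, and its closure is the form of a nonnegative self-adjoint operator. We denote the closure by $\ov h$ and, as in \cite{KPP}, the operator by $H^{(1)}$. Thus $\ov h(f)=\|(H^{(1)})^{1/2}f\|^2$, and $C_c(X)$ is dense in the domain of $\ov h$ for the norm $(\ov h(\cdot)+\|\cdot\|^2)^{1/2}$. Nothing else about $H^{(1)}$ is needed.

\section{Characterization of criticality}\label{s:crit}

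\begin{defin}[Criticality, null-sequence, capacity]
The form $h$ is \emph{subcritical} if some positive function $w$ satisfies $h(\ph)\ge\sum_x w(x)\ph(x)^2$ for all $\ph\in C_c(X)$, and \emph{critical} if there is no such $w$. Positive functions $e_n\in C_c(X)$ form a \emph{null-sequence} if $h(e_n)\to0$ and there are $o\in X$ and $c>0$ with $e_n(o)=c$ for all $n$. The \emph{capacity} of $o\in X$ is
\[
\capa(o):=\inf\{h(\ph)\mid \ph\in C_c(X),\ \ph(o)=1\}.
\]
\end{defin}

\begin{thm}[{Criticality characterization, \cite[Theorem~5.3]{KPP}}]\label{t:main}
For a connected graph $b$ over $X$ and a potential $q$ with $h\ge0$ on $C_c(X)$, the following assertions are equivalent.
\begin{itemize}
\item[(i)] The form $h$ is critical.
\item[(ii)] $\lim_{\lm\nearrow0}(H^{(1)}-\lm)^{-1}1_x(y)=\infty$ for some (all) $x,y\in X$.
\item[(ii')] $\lim_{t\to\infty}\int_0^t \mathrm{e}^{-rH^{(1)}}1_x(y)\dd r=\infty$ for some (all) $x,y\in X$.
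\item[(iii)] Up to a constant factor, there is exactly one positive superharmonic function.
\item[(iii')] The positive superharmonic functions span a space of finite dimension.
\item[(iv)] For all $o\in X$ and $c>0$, some null-sequence satisfies $e_n(o)=c$ for all $n$.
\item[(iv')] There are a positive harmonic function $v$ and a null-sequence $(e_n)$ with $0\le e_n\le v$ and $e_n\to v$ pointwise.
\item[(v)] $\capa(x)=0$ for all $x\in X$.
\end{itemize}
If they hold, then the function in {\rm(iii)} is harmonic.
\end{thm}

By homogeneity, $\capa(o)$ is the largest constant for which
\begin{equation}\label{e:cap}
h(\ph)\ge\capa(o)\,\ph(o)^2,\qquad \ph\in C_c(X).
\end{equation}
We call a sequence $(\ph_n)$ in $C_c(X)$ \emph{minimizing at $o$} if $\ph_n(o)=1$ and $h(\ph_n)\to\capa(o)$. No sign condition is imposed. By \eqref{e:CS}, nonnegative minimizing sequences exist at every vertex.

\subsection{Minimizing sequences}

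\begin{lem}[Zero capacity]\label{l:zero}
Suppose that $\capa(o)=0$.
\begin{itemize}
\item[(a)] There is a positive superharmonic function.
\item[(b)] Every positive superharmonic function $u$ is strictly positive and harmonic. If $u(o)=1$ and $(\ph_n)$ is minimizing at $o$, then $\ph_n\to u$ pointwise and $(|\ph_n|\wedge u)$ is a null-sequence.
\end{itemize}
\end{lem}
\begin{proof}
(a) Let $\ph_n\ge0$ be minimizing at $o$, and let $v:=\liminf_n\ph_n$, with values in $[0,\infty]$. By \eqref{e:CS} we have $H\ph_n\to0$ pointwise. So, whenever $v(x)<\infty$, Fatou's lemma yields
\[
\sum_{y\sim x}b(x,y)v(y)\le\liminf_{n\to\infty}\big(d(x)\ph_n(x)-H\ph_n(x)\big)=d(x)v(x),
\]
and $v$ is finite at the neighbors of $x$ as well. Since $v(o)=1$ and the graph is connected, $v$ is finite everywhere. The display now says that $v\in F(X)$ and $Hv\ge0$.

(b) If $u(x)=0$, then $Hu(x)\ge0$ forces $u$ to vanish at the neighbors of $x$, and hence everywhere. Thus $u$ is strictly positive, and we may assume $u(o)=1$. Apply \eqref{e:GST} to $f_n:=\ph_n/u$. All terms on the right are nonnegative, and their sum $h(\ph_n)$ tends to $0$. The edge terms give $f_n(x)-f_n(y)\to0$ for $x\sim y$, so $f_n\to f_n(o)=1$ pointwise. The vertex terms then give $Hu=0$. Finally, no term increases when $f_n$ is replaced by $|f_n|\wedge1$, so $h(|\ph_n|\wedge u)\le h(\ph_n)\to0$.
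\end{proof}

\begin{lem}[Arbitrary capacity]\label{l:eq}
For every $o\in X$ there is a strictly positive $v_o\in F(X)$ with
\[
v_o(o)=1\qquad\mbox{and}\qquad Hv_o=\capa(o)1_o,
\]
such that every minimizing sequence at $o$ converges pointwise to $v_o$.
\end{lem}
\begin{proof}
Replace $q$ by $q-\capa(o)1_o$. The new form is nonnegative by \eqref{e:cap}. It has capacity zero at $o$ and the same minimizing sequences at $o$ as $h$. Now apply Lemma~\ref{l:zero} to it.
\end{proof}

\subsection{The Green function}
We use the convention $a/0=\infty$ for $a>0$.

\begin{lem}[Resolvent and heat kernel]\label{l:green}
For all $o,y\in X$,
\[
\lim_{\lm\nearrow0}(H^{(1)}-\lm)^{-1}1_o(y)=\lim_{t\to\infty}\int_0^t\mathrm{e}^{-rH^{(1)}}1_o(y)\dd r=\frac{v_o(y)}{\capa(o)}.
\]
\end{lem}
\begin{proof}
Write $A:=H^{(1)}$. Both limits have the form $\lim_{t\to\infty}g_t(y)$, where
\[
g_t:=\Phi_t(A)1_o,\qquad \Phi_t(s):=\frac1{s+1/t}\quad\mbox{or}\quad\Phi_t(s):=\int_0^t\mathrm{e}^{-rs}\dd r .
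\]
In either case $0<\Phi_t(s)\le t$, $s\Phi_t(s)\le1$ and $\Phi_t(s)\nearrow1/s$ for $s\ge0$. Let $\mu$ be the spectral measure of $A$ for $1_o$, and let $I:=\int s^{-1}\dd\mu(s)\in(0,\infty]$. By the spectral theorem, $g_t$ lies in the domain of $A$, $g_t(o)>0$, and
\begin{equation}\label{e:spec}
\ov h(g_t)=\int s\,\Phi_t(s)^2\dd\mu(s)\le\int\Phi_t(s)\dd\mu(s)=g_t(o)\nearrow I .
\end{equation}
Moreover, $1/I\le\capa(o)$. This is trivial for $I=\infty$. Otherwise $1_o=A^{1/2}\xi$ for some $\xi$ with $\|\xi\|^2=I$, and so $\ph(o)^2=\langle A^{1/2}\ph,\xi\rangle^2\le I\,h(\ph)$ for $\ph\in C_c(X)$.

Let $t_n\to\infty$ and $u_n:=g_{t_n}/g_{t_n}(o)$. By density and rescaling we find $\ph_n\in C_c(X)$ with $\ph_n(o)=1$, $\|\ph_n-u_n\|\le1/n$ and $h(\ph_n)\le\ov h(u_n)+1/n$. Then \eqref{e:spec} gives
\[
\capa(o)\le h(\ph_n)\le\frac1{g_{t_n}(o)}+\frac1n\longrightarrow\frac1I\le\capa(o).
\]
Hence $I=1/\capa(o)$ and $(\ph_n)$ is minimizing at $o$. By Lemma~\ref{l:eq} we obtain $u_n(y)\to v_o(y)>0$. Therefore $g_{t_n}(y)=g_{t_n}(o)u_n(y)\to v_o(y)/\capa(o)$.
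\end{proof}

\subsection{Proof of the criticality characterization}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We distinguish two cases. All assertions hold in the first, and none holds in the second.

\medskip
\emph{Case 1: $\capa(o)=0$ for some $o\in X$.} By Lemmas~\ref{l:zero} and~\ref{l:eq}, every positive superharmonic function is harmonic and is a multiple of $v_o$. This gives (iii), (iii') and the last sentence of the theorem, and Lemma~\ref{l:zero}~(b) gives (iv') with $v=v_o$. In particular, every $v_x$ is harmonic, so $\capa(x)=Hv_x(x)=0$, which is (v). Multiples of nonnegative minimizing sequences now give (iv). A function $w$ as in the definition of subcriticality would satisfy $w(x)\le\capa(x)=0$ for all $x$, so (i) holds. By Lemma~\ref{l:green}, the limits in (ii) and (ii') are infinite for all $x,y$.

\medskip
\emph{Case 2: $\capa(x)>0$ for all $x\in X$.} Then (v) fails. By \eqref{e:cap}, the form is subcritical and has no null-sequence, so (i), (iv) and (iv') fail. The infinitely many positive superharmonic functions $v_x$ are linearly independent, because their images $Hv_x=\capa(x)1_x$ are. So (iii) and (iii') fail. By Lemma~\ref{l:green}, the limits in (ii) and (ii') are finite for all $x,y$.
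\end{proof}

\begin{rem}\label{r:compare}
(a) The use of the ground state transform in Lemma~\ref{l:zero}~(b), including the truncation, is that of \cite{KPP}. For the convergence of null-sequences in the continuum see \cite{PT06}. Fatou's lemma is applied to sequences of supersolutions in \cite{HK,KPP}, and functions with values in $[0,\infty]$ are used in \cite{Sch}. The point of Lemma~\ref{l:zero}~(a) is that, by \eqref{e:CS}, Fatou's lemma applies to the test functions themselves. So no equation has to be solved and no subsequence has to be extracted.

(b) Passing to a critical operator by a compactly supported perturbation is a familiar device, see e.g.\ \cite{KP} for graphs. The relation between the Green function and capacity minimizers is also known, see \cite[Theorem~5.16]{KPP}, where it is derived after the characterization. In Lemma~\ref{l:eq} the perturbation is explicit and serves to construct the Green function.

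(c) The estimate \eqref{e:spec} and the variational description of $I$ are standard in the study of transience, cf.\ \cite[Section~1.5]{FOT} and \cite[Lemma~5.6]{KPP}. They concern the diagonal $y=o$. In \cite{KPP} the other vertices are reached through the Beurling--Deny criterion, the pointwise action of $H^{(1)}$ and the Harnack principle, and (ii') through the Laplace transform. In Lemma~\ref{l:green} all of this is replaced by the convergence of minimizing sequences.
\end{rem}

\begin{rem}
Two of the other results of \cite{KPP} come with the proof. In the subcritical case, $G(x,\cdot):=v_x/\capa(x)$ is the Green function, it is strictly positive, and $HG(x,\cdot)=1_x$. Next, for $m:X\to(0,\infty)$ let $\lm_0$ be the largest $\lm$ such that $h(\ph)\ge\lm\sum_x m(x)\ph(x)^2$ on $C_c(X)$. Lemma~\ref{l:eq} for the potential $q-\lm_0m$ gives a positive $u$ with $(H-\lm_0m)u\ge0$, and by \eqref{e:GST} there is none for $\lm>\lm_0$. This is the Allegretto--Piepenbrink theorem \cite[Theorem~4.2~(a),~(b)]{KPP}, without the assumption on the operator domain made there, cf.\ also \cite{Fi2}.
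\end{rem}

\end{document}
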